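\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\env}{\operatorname{env}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Recognizing $c$-Chains in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal chain $P=(p_1,\dots,p_n)$ is a \emph{$c$-chain} if $|p_ip_j|+|p_jp_k|\le c|p_ip_k|$ whenever $i<j<k$. Chen, Dumitrescu, Mulzer, and T\'oth showed how to test this condition in the plane in $O(n^{2.5}\polylog n)$ expected time, and asked whether quadratic time, or less, is possible.

We show that near-linear time suffices.
(i)~In every dimension, the smallest admissible $c$ is attained by a triple whose outer vertices $p_i$ and $p_k$ form a Delaunay edge.
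(ii)~In the plane, $c$-chains can be recognized deterministically in $O(n2^{\alpha(n)}\log n)$ time, where $\alpha$ is the inverse Ackermann function, and the smallest $c$ can be computed within the same bound in expectation. The bound does not depend on $c$, and it is optimal up to the factor $2^{\alpha(n)}$ for algebraic computation trees.
(iii)~In $\RR^3$, both problems can be solved in $O(n^2\polylog n)$ expected time, and recognition is 3SUM-hard for every fixed $c>1$.
We also lower the exponent of the running time in every dimension $d\ge4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

How quickly can one tell whether a path makes a long excursion between two nearby points? The answer depends on how excursions are measured. If the measure is arc length, we obtain the \emph{dilation} of the path, which is well understood algorithmically. Narasimhan and Smid~\cite{NS00} approximated the dilation of a path in $O(n\log n)$ time, and Agarwal et al.~\cite{AKK08} computed it exactly, in the plane, in $O(n\log n)$ expected time. Dilation is a maximum over \emph{pairs} of points.

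If an excursion is measured instead by how far the path strays, we obtain a condition on \emph{triples}. For continuous curves, such three-point conditions go back to Ahlfors's characterization of quasicircles~\cite{Ahl63}. Chen, Dumitrescu, Mulzer, and T\'oth~\cite{CDMT} introduced a discrete version, the \emph{$c$-chain} property. They proved that a $c$-chain with $n$ vertices in $\RR^d$ is at most $O(c^2n^{1-1/d})$ times longer than the distance between its endpoints, and that this exponent is approached as $c$ grows. They also gave a recognition algorithm that performs ellipsoid range queries for each pair of vertices and takes $O(n^{3-1/d}\polylog n)$ expected time. Their paper ends by asking whether the running time can be brought down to $O(n^2)$ or below. We are not aware of any later improvement.

The closest problem with a known near-linear solution concerns stars. Eppstein and Wortman~\cite{EW07} evaluated the dilation of a star with center $z$, that is, the maximum of $(|az|+|zb|)/|ab|$ over all pairs of leaves, in $O(n\log n)$ time. Using intersections of ellipses, they also found the best center among $n$ given points in the plane in $O(n2^{\alpha(n)}\log^2n)$ expected time. The $c$-chain property differs in two ways. Only the pairs $a,b$ that $z$ separates along the chain count, so the relevant pairs change with $z$; and we need the worst center, not the best one.

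We show that a single set of $O(n)$ pairs, which depends neither on $z$, nor on $c$, nor on the order of the vertices, serves for all centers at once. The reason is hyperbolic geometry. Minimizing $(|az|+|zb|)/|ab|$ over all points $z$ on the boundary of a halfspace yields a decreasing function of the hyperbolic distance between $a$ and $b$ in that halfspace, and hyperbolic balls are Euclidean balls. Both facts are well known in the theory of the triangular ratio metric~\cite[Section~4]{HKLV}. They allow us to adapt the classical argument that a closest pair is a Delaunay edge~\cite{SH75}.

\paragraph{Definitions.}
Let $P=(p_1,\dots,p_n)$ be a polygonal chain in $\RR^d$; it may cross itself. Given $c\ge1$, a triple $(i,j,k)$ with $i<j<k$ is \emph{violating} if $|p_ip_j|+|p_jp_k|>c|p_ip_k|$, and $P$ is a \emph{$c$-chain} if it has no violating triple.

A vertex that coincides with its predecessor can be deleted without changing the answer. Any remaining repetition, which we detect by sorting, prevents $P$ from being a $c$-chain for any $c$. We therefore assume that the vertices are distinct and that $n\ge3$. Put
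\[
\rho(a,z,b)=\frac{|az|+|zb|}{|ab|}
\qquad\text{and}\qquad
c(P)=\max_{i<j<k}\rho(p_i,p_j,p_k).
\]
A triple that attains $c(P)$ is \emph{extremal}. We have $c(P)=1$ if and only if the vertices appear in order along a line, which can be checked in linear time. So the algorithms below assume $c>1$.

A pair $(i,k)$, $i<k$, is a \emph{Delaunay edge} if some closed ball has $p_i$ and $p_k$ on its boundary and contains no other vertex of $P$. In the plane there are at most $3n$ Delaunay edges, and they can be found in $O(n\log n)$ time~\cite{SH75,BCKO}.

We use the real RAM, and assume as usual that a semialgebraic predicate of constant description complexity can be evaluated in constant time. The input need not be in general position. Logarithms are binary.

\paragraph{Our results.}
In Section~\ref{sec:extremal} we prove that if $c(P)>1$, then the outer pair of every extremal triple is a Delaunay edge. This holds in every dimension.

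In the plane, this leads to a deterministic recognition algorithm that runs in $O(n2^{\alpha(n)}\log n)$ time, and to a Las Vegas algorithm that computes $c(P)$ within the same expected time (Section~\ref{sec:upper}). This answers the question of~\cite{CDMT} for $d=2$. An $\Omega(n\log n)$ lower bound (Section~\ref{sec:lower}) shows that at most the factor $2^{\alpha(n)}$ can be saved.

We then turn to higher dimensions (Section~\ref{sec:higher}). In $\RR^3$ we reduce the expected running time from $O(n^{8/3}\polylog n)$ to $O(n^2\polylog n)$. For $d\ge4$ we reduce the exponent from $3-1/d$ to $3-2/(\lceil d/2\rceil+1)+\eps$. Finally, we show that for every fixed $c>1$, a near-linear recognition algorithm in $\RR^3$ would give a near-linear algorithm for 3SUM.

\section{Extremal Triples}\label{sec:extremal}

\begin{theorem}\label{thm:delaunay}
Let $P$ be a chain in $\RR^d$ with $c(P)>1$. If $(i,j,k)$ is an extremal triple, then $(i,k)$ is a Delaunay edge.
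\end{theorem}

The proof does not require any hyperbolic geometry beyond the following elementary inequality, which replaces the point $z$ by a hyperplane through $z$.

\begin{lemma}\label{lem:heights}
For three distinct points $a,z,b\in\RR^d$ and every unit vector $u$,
\begin{equation}\label{eq:heights}
\bigl(\rho(a,z,b)^2-1\bigr)\,|ab|^2\ \ge\ 4\,\ip{u}{a-z}\,\ip{u}{b-z}.
\end{equation}
If $\rho(a,z,b)>1$, then equality holds for some $u$ for which both inner products are positive.
\end{lemma}

\begin{proof}
Let $v=(a-z)/|az|$ and $w=(b-z)/|bz|$. By the law of cosines, the left side of~\eqref{eq:heights} is
\[
(|az|+|zb|)^2-|ab|^2=2|az|\,|bz|\,(1+\ip vw)=|az|\,|bz|\,|v+w|^2 .
\]
The right side is $|az|\,|bz|\,\bigl(\ip{u}{v+w}^2-\ip{u}{v-w}^2\bigr)$, and the inequality follows. If $\rho(a,z,b)>1$, then $v+w\ne0$. For $u=(v+w)/|v+w|$ we have $\ip uv=\ip uw=|v+w|/2>0$, and equality holds.
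\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delaunay}]
Write $a=p_i$, $z=p_j$, $b=p_k$, $c=c(P)$, and $\lambda=4/(c^2-1)$. Let $u$ be the vector given by the second part of Lemma~\ref{lem:heights}, and set $h(x)=\ip{u}{x-z}$. Then $h(a)>0$, $h(b)>0$, and
\begin{equation}\label{eq:tight}
|ab|^2=\lambda\,h(a)\,h(b).
\end{equation}
Consider the set
\[
B=\left\{x\in\RR^d:\ \frac{|ax|^2}{h(a)}+\frac{|bx|^2}{h(b)}\le\lambda\,h(x)\right\}.
\]
The quadratic part of the defining inequality is a positive multiple of $|x|^2$, and by~\eqref{eq:tight} equality holds at $x=a$ and at $x=b$. Hence $B$ is a closed ball with $a$ and $b$ on its boundary.

Suppose that $B$ contains a vertex $x=p_l$ other than $a$ and $b$. Both terms on the left of the defining inequality are positive, so
\[
|ax|^2<\lambda\,h(a)\,h(x)\qquad\text{and}\qquad |bx|^2<\lambda\,h(b)\,h(x).
\]
In particular $h(x)>0=h(z)$, so $l\ne j$. Lemma~\ref{lem:heights}, applied to $a,z,x$ with the same vector $u$, gives
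\[
\bigl(\rho(a,z,x)^2-1\bigr)\,|ax|^2\ge4h(a)h(x)>(c^2-1)\,|ax|^2 .
\]
Thus $\rho(a,z,x)>c$, and in the same way $\rho(x,z,b)>c$. If $l>j$, the triple $(i,j,l)$ contradicts the definition of $c(P)$. If $l<j$, the triple $(l,j,k)$ does.
\end{proof}

In the halfspace model $\{h>0\}$ of hyperbolic space, $B$ is the ball with diameter $ab$. It is essential that the triple is extremal: the outer pair of an arbitrary violating triple need not be a Delaunay edge.

\section{Upper Bounds in the Plane}\label{sec:upper}

\begin{theorem}\label{thm:plane}
Given a chain $P$ with $n$ vertices in $\RR^2$ and a number $c>1$, one can decide deterministically whether $P$ is a $c$-chain in $O(n2^{\alpha(n)}\log n)$ time and $O(n2^{\alpha(n)})$ space.
\end{theorem}

Let $D$ be the set of Delaunay edges. For $e=(i,k)\in D$, consider the filled ellipse
\[
E_e=\{x\in\RR^2:\ |p_ix|+|xp_k|\le c|p_ip_k|\}.
\]
If $P$ is not a $c$-chain, then its extremal triples are violating. So Theorem~\ref{thm:delaunay} shows that $P$ is a $c$-chain if and only if
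\begin{equation}\label{eq:test}
p_j\in E_e\qquad\text{for all } e=(i,k)\in D \text{ and all } j \text{ with } i<j<k .
\end{equation}
There may still be $\Theta(n^2)$ such conditions. We check them in batches, using envelopes of ellipses as in~\cite{EW07}.

\paragraph{Envelopes.}
Let $\sigma_X(u)=\max_{x\in X}\ip ux$ be the support function of a compact set $X$. We regard it as a function of the angle of the unit vector $u$, on the interval $[0,2\pi]$. For $F\subseteq D$, put $\env F=\min_{e\in F}\sigma_{E_e}$. A finite set $X$ lies in all the ellipses $E_e$, $e\in F$, if and only if $\sigma_X\le\env F$ everywhere.

Distinct edges give distinct ellipses, and two distinct ellipses have at most four common tangents. Hence any two of the functions $\sigma_{E_e}$ agree in at most four directions. It follows that $\env F$ consists of at most $\lambda_4(|F|)$ pieces, where $\lambda_4(m)=O(m2^{\alpha(m)})$ is the maximum length of a Davenport--Schinzel sequence of order $4$ on $m$ symbols~\cite{SA95}. Fix $\beta=O(2^{\alpha(n)})$ such that $\lambda_4(m)\le\beta m$ for all $m\le3n$.

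We store an envelope as the sorted list of its pieces. Two envelopes can be merged by one simultaneous scan. If $F$ is the disjoint union of $g$ sets whose envelopes are known, then merging them along a balanced binary tree yields $\env F$ in time
\begin{equation}\label{eq:merge}
O\bigl(\beta|F|\log(2g)\bigr).
\end{equation}

\paragraph{The index tree.}
Let $L=\lceil\log n\rceil$, and build a complete binary tree whose leaves are $1,\dots,2^L$ from left to right. The leaves have \emph{level} $0$ and the root has level $L$. We identify a node with the set of leaves below it. For $e=(i,k)\in D$, let $\ell(e)$ be the level of the lowest common ancestor of $i$ and $k$. For a node $w$ of level $t$, define
\[
F(w)=\{e=(i,k)\in D:\ i\in w,\ \ell(e)\ge t+2\}.
\]
Computing each $\env F(w)$ from scratch would cost an extra logarithmic factor. We cannot simply merge the envelopes of the two children either, since edges drop out as the level grows. The next lemma avoids both difficulties.

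\begin{lemma}\label{lem:envelopes}
The envelopes $\env F(w)$, for all nodes $w$, can be computed level by level in $O(\beta n\log n)$ total time and $O(\beta n)$ space.
\end{lemma}

\begin{proof}
Let $s=\lceil\sqrt L\rceil$, and let $t^+$ denote the least multiple of $s$ that is at least $t+2$. For a node $w$ of level $t$ and for $\ell\ge t+2$, define
\begin{gather*}
G(w,\ell)=\{e=(i,k)\in D:\ i\in w,\ \ell(e)=\ell\},\\
N(w)=\bigcup_{t+2\le\ell<t^+}G(w,\ell),\qquad
R(w)=\bigcup_{\ell\ge t^+}G(w,\ell).
\end{gather*}
Then $F(w)$ is the disjoint union of $N(w)$ and $R(w)$. On any one level, the sets $G(w,\ell)$ are pairwise disjoint, so their total size is $O(n)$. We process the levels from the bottom up, in four steps each.

\begin{enumerate}
\item \emph{The sets $G(w,\ell)$.} Each node keeps the envelopes of its nonempty sets $G(w,\ell)$, sorted by $\ell$. At the leaves we compute them from single ellipses, in $O(\beta n\log n)$ total time by~\eqref{eq:merge}. At a node $w$ with children $w_1,w_2$, we use $G(w,\ell)=G(w_1,\ell)\cup G(w_2,\ell)$. This costs $O(\beta n)$ per level.

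\item \emph{The sets $N(w)$.} We merge the fewer than $s$ envelopes of the sets that form $N(w)$, in $O(\beta|N(w)|\log(2s))$ time. An edge $e$ lies in $N(w)$ for a node of level $t$ only if $t+2\le\ell(e)<t+2+s$, which happens on at most $s$ levels. The total cost is $O(\beta ns\log(2s))$.

\item \emph{The sets $R(w)$.} If $t\ge1$ and $t^+=(t-1)^+$, then $R(w)=R(w_1)\cup R(w_2)$, and the level costs $O(\beta n)$. On the remaining $O(1+L/s)$ levels, we merge the at most $L$ envelopes of the sets that form $R(w)$. This costs $O(\beta n\log(2L))$ per level.

\item \emph{The sets $F(w)$.} We merge $\env N(w)$ and $\env R(w)$, at a cost of $O(\beta n)$ per level.
\end{enumerate}
The total time is $O\bigl(\beta n(L+\sqrt L\log(2L))\bigr)=O(\beta n\log n)$. Only two consecutive levels are stored at any time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We compute $D$ and verify~\eqref{eq:test}. If $e=(i,k)$ and $i<j<k$, then $j$ lies in the left or in the right child of the lowest common ancestor of $i$ and $k$. We describe how to check all conditions of the first kind. Those of the second kind are checked by the mirror image of the procedure.

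Let $w$ and $w'$ be the left and right children of the lowest common ancestor of $i$ and $j$. For a condition of the first kind, this ancestor has level at most $\ell(e)-1$, so $e\in F(w)$ and $j\in w'$. Conversely, let $w$ be any left child with sibling $w'$, let $e=(i,k)\in F(w)$, and let $j\in w'$. Then $k$ does not lie below the parent of $w$, and hence $i<j<k$. It therefore suffices to test whether
\begin{equation}\label{eq:compare}
\sigma_{X(w')}\le\env F(w),\qquad\text{where } X(w')=\{p_j:\ j\in w',\ j\le n\},
\end{equation}
for every left child $w$ with $F(w)\neq\emptyset$ and its sibling $w'$.

The function $\sigma_{X(w')}$ has $O(|w'|)$ pieces, given by the vertices of the convex hull of $X(w')$. It is obtained in $O(|w'|)$ time by merging the corresponding functions of the two children. Once the envelopes of Lemma~\ref{lem:envelopes} are available, a simultaneous scan decides~\eqref{eq:compare} in $O(|w'|+\beta|F(w)|)$ time. This sums to $O(\beta n)$ on each level, and to $O(\beta n\log n)$ overall.
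\end{proof}

To compute $c(P)$ we apply, as in~\cite{AKK08}, Chan's randomized technique~\cite[Lemma~2.1]{Cha99}. It concerns a maximization problem for which two tasks can be carried out in time $T(n)$, where $T(n)/n^{\eps}$ is increasing for some $\eps>0$. The first is to decide whether the optimum exceeds a given number. The second is to produce $O(1)$ instances, each smaller by a constant factor, such that the largest of their optima is the optimum of the given instance. The optimum can then be found in $O(T(n))$ expected time.

\begin{corollary}\label{cor:opt}
For a chain $P$ with $n$ vertices in $\RR^2$, the value $c(P)$ can be computed in $O(n2^{\alpha(n)}\log n)$ expected time.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:plane} solves the decision problem. Split the vertices into four groups whose sizes differ by at most one. Deleting one group at a time, we obtain four chains $P_1,\dots,P_4$ with at most $\lceil3n/4\rceil$ vertices each. Every triple of vertices survives, in the same order, in at least one of them. Hence $c(P)=\max_t c(P_t)$.
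\end{proof}

\section{Lower Bounds in the Plane}\label{sec:lower}

Every predicate used in the proof of Theorem~\ref{thm:plane} is a fixed semialgebraic condition on $c$ and $O(1)$ vertices, so it can be evaluated with $O(1)$ arithmetic operations and comparisons. The following bound thus applies to the model in which our algorithm runs.

\begin{theorem}\label{thm:lower}
Every algebraic computation tree that decides, given $c$ and a chain $P$ with $n$ vertices in $\RR^2$, whether $P$ is a $c$-chain has depth $\Omega(n\log n)$.
\end{theorem}

\begin{proof}
We may assume that $n=2m$. For $x\in\RR^m$, let
\[
P(x)=\bigl((x_1,0),(1,1),(x_2,0),(2,1),\dots,(x_m,0),(m,1)\bigr),
\]
and let $W$ be the set of all $x$ for which $P(x)$ is a $2m$-chain. If $x$ is a permutation of $(1,\dots,m)$, then all distances between vertices lie in $[1,m]$, so $x\in W$. If $x_s=x_t$ for some $s<t$, then the vertices $(x_s,0),(s,1),(x_t,0)$ form a violating triple, so $x\notin W$. Hence the $m!$ permutations lie in different connected components of $W$. By Ben-Or's theorem~\cite{Ben83}, deciding membership in a subset of $\RR^m$ with $N$ components requires depth $\Omega(\log N-m)$.
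\end{proof}

\section{Generalizations to Higher Dimensions}\label{sec:higher}

Theorem~\ref{thm:delaunay} is valid in $\RR^d$, but already in $\RR^3$ there can be $\Theta(n^2)$ Delaunay edges. We use a different approach here, and then show that the loss in speed has a cause.

\subsection{Upper bounds}

\begin{theorem}\label{thm:higher}
For a chain $P$ with $n$ vertices in $\RR^d$, one can decide whether $P$ is a $c$-chain, and compute $c(P)$, in expected time
\begin{enumerate}
\item[(i)] $O(n^2\polylog n)$, if $d=3$;
\item[(ii)] $O\bigl(n^{3-2/(\lceil d/2\rceil+1)+\eps}\bigr)$, for every fixed $d\ge4$ and $\eps>0$.
\end{enumerate}
\end{theorem}

The proof of Corollary~\ref{cor:opt} applies without change, so we only treat the decision problem. We try every first index $i$, and translate the chain so that $p_i$ is the origin. For $k>i$, let $q_k=p_k/|p_k|^2$, and put $\kappa=(c^2-1)/2$.

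\begin{lemma}\label{lem:linear}
The triple $(i,j,k)$ is violating if and only if $c\,|p_j|\,|q_k|-\ip{p_j}{q_k}>\kappa$.
\end{lemma}

\begin{proof}
The triple is not violating if and only if $|p_j-p_k|\le c|p_k|-|p_j|$. Squaring both sides, rearranging, and dividing by $2|p_k|^2$ gives $c|p_j||q_k|-\ip{p_j}{q_k}\le\kappa$. Conversely, the latter inequality implies $(c-1)|p_j||q_k|\le\kappa$. Thus $|p_j|\le\frac{c+1}{2}|p_k|\le c|p_k|$, and the squaring can be reversed.
\end{proof}

Lemma~\ref{lem:linear} turns the problem into halfspace range searching in $\RR^{d+1}$, which will give part~(ii). For part~(i) we use a further idea. The ellipsoids that we have to intersect share the focus $p_i$, and by symmetry we may assume that $p_j$ is at least as close to $p_i$ as to $p_k$. So only the half of each ellipsoid that faces the common focus matters. For a nonzero vector $q\in\RR^3$, we capture this half by the function
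\[
\Psi_q(\omega)=\max\bigl\{c|q|-\ip{\omega}{q},\ (c-1/c)|q|\bigr\}
\]
on the unit sphere $S^2$.

\begin{lemma}\label{lem:linearenv}
The upper envelope of $m$ functions $\Psi_q$ in general position has $O(m)$ vertices, edges, and faces.
\end{lemma}

\begin{proof}
Let $Q$ be the set of the $m$ vectors. Put $\Phi_q(x)=c|q|-\ip xq$ for $x\in\RR^3$, and $T=(c-1/c)\max_{q\in Q}|q|$. The envelope is the restriction of $\max\{T,\max_q\Phi_q\}$ to $S^2$. By Euler's formula, it suffices to show that it has $O(m)$ faces.

The region where the envelope equals $T$ is the intersection of $S^2$ with the convex polyhedron $\{x:\Phi_q(x)\le T\text{ for all }q\in Q\}$. This polyhedron has $O(m)$ edges, and each of them meets $S^2$ at most twice. So the boundary of the region has $O(m)$ vertices and at most $m$ full circles, and the region has $O(m)$ components.

The rest of the sphere is covered by the cells $V_q=W_q\cap S^2$, where $W_q$ is the convex polyhedron
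\[
W_q=\{x\in\RR^3:\ \Phi_q(x)\ge T,\ \ \Phi_q(x)\ge\Phi_{q'}(x)\text{ for all }q'\in Q\}.
\]
We claim that every nonempty cell is connected. Consider the point $o=cq/|q|$, which lies outside the closed unit ball $U$. We have $\Phi_q(o)=0$, and $\Phi_{q'}(o)\ge0$ for all $q'$. Hence each inequality that defines $W_q$ has the form $f\ge0$, for an affine function $f$ with $f(o)\le0$. Consequently, for $x\in W_q\cap U$, the ray from $o$ through $x$ stays in $W_q$ beyond $x$. Let $\pi(x)$ be the last point of this ray in $U$. Then $\pi$ is a continuous map from $W_q\cap U$ to $V_q$.

If $x\in V_q$, then $\Phi_q(x)\ge T\ge(c-1/c)|q|$, and so $\ip xo\le1$. Thus $\ip{x}{x-o}\ge0$, the ray leaves $U$ at $x$, and $\pi(x)=x$. It follows that $V_q$ is the image of the convex set $W_q\cap U$ under $\pi$, and the claim is proved. In general position, each nonempty cell is therefore a single face.
\end{proof}

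We use the following result of Kaplan, Mulzer, Roditty, Seiferth, and Sharir~\cite{KMRSS}. Consider $m$ continuous, totally defined bivariate functions of constant description complexity, in general position, such that the envelope of every subset has linear complexity. They can be preprocessed in $O(m\polylog m)$ expected time so that a function attaining the envelope at a query point can be found in $O(\log^2m)$ time.

By Lemma~\ref{lem:linearenv}, this applies to the functions $\Psi_q$ after a generic stereographic projection. To ensure general position, we symbolically multiply the vectors $q$ by independent factors that are infinitesimally close to $1$. This adds generic constants to the functions $\log\Psi_q$, and its only effect on a query is to break ties.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Fix $i$ as above. By halving the index range recursively, we partition the pairs $(j,k)$ with $i<j<k$ into products $J\times K$. At depth $t$ of the recursion there are at most $2^t$ products, each with $|J|+|K|=O(n/2^t)$.

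\smallskip
(ii)~By Lemma~\ref{lem:linear}, a product contains a violating pair if and only if one of the points $(p_j,|p_j|)\in\RR^{d+1}$, $j\in J$, lies in one of the open halfspaces $\{(x,y):c|q_k|y-\ip{x}{q_k}>\kappa\}$, $k\in K$. Let $g=\lfloor(d+1)/2\rfloor=\lceil d/2\rceil$. For $m$ points in $\RR^{d+1}$ and $m\le S\le m^g$, halfspace emptiness queries can be answered in $O(m^{1+\eps}/S^{1/g})$ time after $O(S^{1+\eps})$ preprocessing~\cite{Mat92,AM95}. With $m=|J|+|K|$ and $S=m^{2g/(g+1)}$, and after rescaling $\eps$, a product takes $O(m^{2-2/(g+1)+\eps})$ time. Summing over all products and all $i$ gives the bound.

\smallskip
(i)~We run the following procedure on $P$ and on its reversal. It reports only violating triples, and it reports one whenever some violating triple satisfies $|p_ip_j|\le|p_jp_k|$.

Call a pair $(j,k)$ \emph{near} if $|p_j|\le c|p_k|/2$, and \emph{far} otherwise. In each product, we sort the numbers $|p_j|$ and $c|p_k|/2$ together and halve the sorted list recursively, as in a range tree~\cite{BCKO}. This refines the partition into products $J\times K$ with $\sum(|J|+|K|)=O(n\log^2n)$, each consisting of near pairs only or of far pairs only.

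\emph{Case 1: the pairs are far.} Every far pair with $|p_j|\le|p_jp_k|$ is violating, since $|p_j|+|p_jp_k|\ge2|p_j|>c|p_k|$. The condition $|p_j|\le|p_jp_k|$ is equivalent to $\ip{p_j}{q_k}\le1/2$. We preprocess the convex hull of $\{q_k:k\in K\}$ for extreme point queries~\cite{DK85}, and minimize $\ip{p_j}{q_k}$ over $k\in K$ for each $j\in J$. This takes $O((|J|+|K|)\log n)$ time.

\emph{Case 2: the pairs are near.} Here $|p_j|\,|q_k|\le c/2$, and hence $(c-1/c)\,|p_j|\,|q_k|\le\kappa$. By Lemma~\ref{lem:linear}, the triple $(i,j,k)$ is violating if and only if
\[
|p_j|\cdot\Psi_{q_k}\bigl(p_j/|p_j|\bigr)>\kappa .
\]
We preprocess the functions $\Psi_{q_k}$, $k\in K$. For each $j\in J$, we find an index $k$ that attains their upper envelope at $p_j/|p_j|$, and test the triple $(i,j,k)$. This takes $O((|J|+|K|)\polylog n)$ expected time.

Each index $i$ is thus handled in $O(n\polylog n)$ expected time, and the bound follows.
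\end{proof}

\subsection{Lower bounds in $\RR^3$}

In the 3SUM problem, we are given three sets $X_1,X_2,X_3$ of at most $n$ integers in $[-U,U]$, where $U\ge1$, and we ask whether $x_1+x_2+x_3=0$ for some $x_t\in X_t$. Reductions from 3SUM are a standard way to compare geometric problems~\cite{GO95}. The conjecture that 3SUM needs essentially quadratic time was recently refuted~\cite{AV26}, so such a reduction does not indicate a quadratic lower bound. However, the known algorithms remain far from linear; for instance, Carmel~\cite{Car26} achieves $O(n^{1.921})$ time for $U=n^{O(1)}$.

\begin{theorem}\label{thm:3sum}
Fix $c>1$. Given an instance of 3SUM, one can construct in $O(n\log n)$ time a chain in $\RR^3$ with at most $3n$ vertices that is a $c$-chain if and only if the instance has no solution. For $c=5/3$, the coordinates are rational numbers with $O(\log(2U))$ bits.
\end{theorem}

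\begin{proof}
Let $g=\sqrt{c^2-1}$. The points $(-1,0,0)$, $(0,g,0)$, $(1,0,0)$ form a triple with $\rho=c$. We place the three sets on short parabolic arcs near these points. Let $\gamma>0$ be a sufficiently small rational constant that depends on $c$, and set
\[
\delta=\frac{\gamma}{U^3},\qquad
\tau=\frac{3c^2}{2},\qquad
C=-\frac{3c^2(3c^2+1)}{8g},\qquad
\eta=\frac{3c^2\delta^2}{16g}.
\]
For $r,s,t\in[-M,M]$, where $M=\delta U\le\gamma$, define
\begin{align*}
a(s)&=\bigl(-1+2s/g,\ \ 2s-gs^2/2,\ \ s\bigr),\\
z(t)&=\bigl(0,\ \ g+\eta+Ct^2,\ \ \tau t\bigr),\\
b(r)&=\bigl(1+2r/g,\ \ -2r-gr^2/2,\ \ r\bigr).
\end{align*}
The chain visits the points $a(\delta x)$ for $x\in X_1$, then $z(\delta x)$ for $x\in X_2$, and then $b(\delta x)$ for $x\in X_3$, each group in increasing order of $x$. For $c=5/3$ we have $g=4/3$, and the coordinates are rational as claimed. Below, the constants in the $O$-notation depend only on $c$.

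Each arc has diameter $O(\gamma)$, its tangent direction varies by $O(\gamma)$, and different arcs are at distance $\Omega(1)$. Hence $\rho\le1+O(\gamma)<c$ for every triple with two or three vertices on the same arc. It remains to consider the triples $a=a(s)$, $z=z(t)$, $b=b(r)$. We have
\begin{align*}
z-a&=(1-2s/g)\,(1,g,0)+\bigl(0,\ \eta+Ct^2+gs^2/2,\ \tau t-s\bigr),\\
z-b&=(1+2r/g)\,(-1,g,0)+\bigl(0,\ \eta+Ct^2+gr^2/2,\ \tau t-r\bigr),\\
b-a&=\bigl(2+2(r-s)/g,\ \ -2(r+s)+O(M^2),\ \ r-s\bigr).
\end{align*}
Since $\eta=O(M^2)$, Taylor expansion gives, up to errors of $O(M^3)$,
\begin{align*}
|az|&= c\Bigl(1-\frac{2s}{g}\Bigr)+\frac gc\Bigl(\eta+Ct^2+\frac{gs^2}{2}\Bigr)+\frac{(\tau t-s)^2}{2c},\\
|zb|&= c\Bigl(1+\frac{2r}{g}\Bigr)+\frac gc\Bigl(\eta+Ct^2+\frac{gr^2}{2}\Bigr)+\frac{(\tau t-r)^2}{2c},\\
|ab|&= 2+\frac{2(r-s)}{g}+(r+s)^2+\frac{(r-s)^2}{4}.
\end{align*}
In $|az|+|zb|-c|ab|$, the linear terms cancel, and the constant term is $2g\eta/c=3c\delta^2/8$. The coefficients of $s^2$ and $r^2$ are $(g^2+1)/(2c)-5c/4=-3c/4$, and that of $t^2$ is $(2gC+\tau^2)/c=-3c/4$. The coefficients of $st$ and $rt$ are $-\tau/c=-3c/2$, and that of $rs$ is $-2c+c/2=-3c/2$. Therefore
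\[
|az|+|zb|-c|ab|=\frac{3c}{4}\Bigl(\frac{\delta^2}{2}-(s+t+r)^2\Bigr)+O(M^3).
\]
Substitute $s=\delta x_1$, $t=\delta x_2$, and $r=\delta x_3$, and note that $M^3=\gamma\delta^2$. The right side becomes
\[
\frac{3c\delta^2}{4}\Bigl(\frac12-(x_1+x_2+x_3)^2+O(\gamma)\Bigr).
\]
For small $\gamma$, this is positive if and only if the integer $x_1+x_2+x_3$ is zero.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We close with one more consequence of Theorem~\ref{thm:delaunay} and with the questions that we could not settle.

\begin{enumerate}
\item The M\"obius invariant analogue of $c(P)$ for a closed planar chain with $n\ge4$ distinct vertices is the maximum of
\[
\frac{|az|\,|bz'|+|zb|\,|az'|}{|ab|\,|zz'|}
\]
over all vertices $a,z,b,z'$ in this cyclic order. It is the discrete version of the Ptolemy constant of a Jordan curve~\cite{HK}. Suppose that the maximum exceeds $1$ and is attained at $a,z,b,z'$. An inversion centered at $z'$ turns the ratio into $\rho$, and $(a,z,b)$ into an extremal triple of the open chain formed by the other vertices. By Theorem~\ref{thm:delaunay}, some circle or line through $a$ and $b$ has all other vertices strictly on one side. By symmetry, the same holds for $z$ and $z'$. So both pairs are edges of the convex hull of the vertices after stereographic projection to a sphere. This hull has $O(n)$ edges, and hence the maximum over all $\Theta(n^4)$ quadruples can be found in $O(n^2)$ time. Is subquadratic time possible?

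\item The factor $2^{\alpha(n)}$ in Theorem~\ref{thm:plane} comes only from the general bound on envelopes of ellipses. Our ellipses are similar to each other, and their foci form Delaunay edges. If their envelopes have linear complexity, then the same algorithm runs in optimal $O(n\log n)$ time.

\item The proof of Theorem~\ref{thm:lower} lets $c$ grow with $n$. Can planar $c$-chains be recognized in linear time when $c$ is a constant?

\item In $\RR^3$ our running time is quadratic only up to logarithmic factors, and for $d\ge4$ its exponent is at least $7/3$. Can the new techniques for 3SUM give a subquadratic algorithm in $\RR^3$? Is near-quadratic time possible in every fixed dimension?
\end{enumerate}

\end{document}
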